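\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[right=3cm,left=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sign changes in Mertens' Theorem and its perturbations]{On the number of sign changes in Mertens' Theorem and its perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error terms in Mertens' Theorem and the Prime Number Theorem are expected to change sign about $\sqrt X$ times up to $X$, but the known lower bounds are only logarithmic. On the Riemann Hypothesis we show that $1/2$ is the correct upper exponent for almost every perturbation by a single wave, however small its amplitude. On GRH, and without any linear independence hypothesis, we also show that almost every member of a family of arbitrarily small reweightings of the primes satisfies the Shanks--R\'enyi conjecture, each ordering having a positive logarithmic density. For the unperturbed error terms we prove that the expected size is reached in almost every interval $[X,(1+h)X]$, and that ties have lower density zero.
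\end{abstract}
\maketitle

\section{Introduction}

Robin \cite{Robin} proved that
\[
\Delta_M(x)=\sum_{p\le x}\frac1p-\log\log x-M,
\]
where $M$ is the Mertens constant, has infinitely many sign changes, and B\"uthe \cite{Buethe} found one below $2\times10^{215}$. How often such an error term changes sign is much less understood. A random walk suggests about $\sqrt X$ sign changes up to $X$. In the best studied case, $\psi(x)-x$, the record is $(\gamma_1/\pi+1/60+o(1))\log X$, where $\gamma_1=14.13\ldots$ \cite{Kac85,GKPR}. It is an open problem to beat the order $\log X$ \cite[\#17]{HKMN}.

We place $\Delta_M$ in a family. For a reduced class $a$ modulo $q$ and $\Re s<1/2$ let
\[
\Delta_a(x;s)=\phi(q)\sum_{\substack{p\le x\\ p\equiv a\,(q)}}p^{-s}-\int_2^x\frac{du}{u^s\log u}.
\]
For $\Re s>1/2$ we subtract from the right hand side its limit as $x\to\infty$, which exists on the Generalized Riemann Hypothesis (GRH). For $q=1$ we omit $a$, so that $\Delta(x;1)=\Delta_M(x)$ and $\Delta(x;0)=\pi(x)-\Li(x)$. Let $V(f,X)$ be the number of sign changes of $f$ in $[2,X]$.

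\emph{Throughout the paper we assume GRH for the characters modulo $q$, and nothing else.} A proof of GRH has been announced by Alp\"oge \cite{Alpoge}; granting it, all our results are unconditional.

\begin{thm}\label{t:wave}
Let $\alpha\ne1/2$ be real, let $b>0$, and put
\[
f(x)=\Delta(x;\alpha)-b\,\frac{x^{1/2-\alpha}}{\log x}\cos(\tau\log x+\omega).
\]
For almost all $(\tau,\omega)\in\R^2$ we have
\[
\limsup_{X\to\infty}\frac{V(f,X)}{\sqrt X}>0\qquad\text{and}\qquad V(f,X)\ge\exp\bigl((\log X)^{1-\eps}\bigr),
\]
the latter for every $\eps>0$ and all large $X$. For almost all $(b,\tau,\omega)$ we also have $V(f,X)\ll\sqrt X\log^2X$.
\end{thm}

No extra term is needed if the exponent may vary.

\begin{thm}\label{t:exponent}
For every non-degenerate compact interval $I$ not containing $1/2$ and all large $X$,
\[
\int_I V(\Delta(\cdot\,;\alpha),X)\,d\alpha\gg_I\sqrt X .
\]
For all $\alpha$ in a dense $G_\delta$ subset of $\R$ there are arbitrarily large $X$ with $V(\Delta(\cdot\,;\alpha),X)\ge\sqrt X/\log\log X$.
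\end{thm}

We know of no earlier lower bound of power size for error terms of this kind.

The second question is for what proportion of $x$ a given sign, or a given ordering of the residue classes, occurs. Following \cite{MN}, we call the race between finitely many functions \emph{weakly inclusive} if each strict ordering holds on a set which has a logarithmic density, and \emph{inclusive} if these densities are also positive. Rubinstein and Sarnak \cite{RS} showed that prime number races are inclusive on GRH and the linear independence of the ordinates of the zeros. Martin and Ng \cite{MN} and Devin \cite{Devin} weakened the second hypothesis, but on GRH alone it is not known that the densities exist, nor that all orderings occur for every modulus (the Shanks--R\'enyi problem). The weights $p^{-\alpha}(1+\eps\cos(\tau\log p))$ lead to the race between the $\phi(q)$ functions
\begin{equation}\label{e:race}
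\Delta_a(x;\alpha)+\eps\,\Re\Delta_a(x;\alpha+i\tau).
\end{equation}

\begin{thm}\label{t:race}
Let $q\ge1$.
\begin{enumerate}[\upshape(a)]
\item For all but countably many real $\alpha$ the race between the $\Delta_a(x;\alpha)$ is weakly inclusive, and each set $\{x:\Delta_a(x;\alpha)<0\}$ has a logarithmic density.
\item Let $\alpha\neq1/2$ and $\eps>0$ be arbitrary. The race \eqref{e:race} is weakly inclusive for all but countably many $\tau$. It is inclusive for all $\tau>0$ outside a set of natural density zero.
\end{enumerate}
\end{thm}

These theorems do not settle the corresponding problems for the classical functions, since we cannot show that $\alpha=0$ and $\alpha=1$ are unexceptional. For those we prove the following weaker result. It applies to $\Delta_M(x)$, to $\pi(x)-\Li(x)$ and to every difference $\pi(x;q,a)-\pi(x;q,a')$.

\begin{thm}\label{t:classical}
Let $\alpha\in\{0,1\}$, let $c(a)$ be integers, not all zero, and put
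$\mathcal E(x)=x^{\alpha-1/2}\log x\sum_a c(a)\Delta_a(x;\alpha)$. For all $h,\delta>0$ there is an $\eta>0$ such that
\begin{enumerate}[\upshape(a)]
\item the set of $X$ for which $\abs{\mathcal E(x)}\le\eta$ throughout $[X,(1+h)X]$ has upper logarithmic density at most $\delta$;
\item the set of $x$ with $\abs{\mathcal E(x)}\le\eta$ has lower natural density at most $\delta$.
\end{enumerate}
\end{thm}

In particular, the ties of every prime number race have lower natural density zero. Pomerance asked whether they have density zero \cite[\#13]{HKMN}; this remains open.

\section{Notations}
The modulus $q$ is fixed, $a$ runs over the reduced classes, $\bar a$ is the inverse of $a$, and $r(a)$ is the number of square roots of $a$. The letter $\chi$ runs over the $\phi(q)$ primitive characters inducing the characters modulo $q$. We put
\[
\kappa_a(n)=\sum_\chi\bar\chi(a)\chi(n).
\]
This is a Galois invariant algebraic integer, so it lies in $\Z$. For $(n,q)=1$ it equals $\phi(q)$ if $n\equiv a$ and $0$ otherwise.

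For real $\gamma$ we write $\rho=1/2+i\gamma$, we let $m_\chi(\gamma)$ be the order of $L(s,\chi)$ at $\rho$, and we define
\[
m_a(\gamma)=\sum_\chi\bar\chi(a)m_\chi(\gamma)+\frac{r(a)}2\,1_{\gamma=0}.
\]
Then $m_a(-\gamma)=m_{\bar a}(\gamma)=\overline{m_a(\gamma)}$. We use freely that $\sum_{\abs{\gamma-t}\le1}m_\chi(\gamma)\ll\log(2+\abs t)$. For an integer vector $c=(c(a))$, a subscript $c$ denotes the corresponding linear combination, for example $m_c=\sum_ac(a)m_a$.

We always suppose $\Re s\ne1/2$, and we normalize the error terms by
\[
E_a(y;s)=y\,e^{(s-1/2)y}\Delta_a(e^y;s).
\]
By $\Gamma$ we denote a countable subgroup of $\R$ containing all ordinates of zeros, by $G$ its compact character group, and by $\mu$ the Haar probability measure on $G$. For real $y$ we define $e_y\in G$ by $e_y(\gamma)=e^{i\gamma y}$. The Fourier transform is $\hat f(y)=\int f(u)e^{-iuy}\,du$. Finally, $V(f,X)$ is the largest $k$ for which there are $2\le x_0<\dots<x_k\le X$ with $f(x_{j-1})f(x_j)<0$ for all $j$.

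\section{Description of the Method}
We work with the series
\begin{equation}\label{e:series}
\Phi^g_a(y;s)=-\sum_\gamma\frac{m_a(\gamma)g(\gamma)e^{i\gamma y}}{\rho-s}
\qquad\text{and}\qquad
F_a(g;s)=-\sum_\gamma\frac{m_a(\gamma)g(\gamma)}{\rho-s},
\end{equation}
and write $\Phi_a$ for $\Phi_a^g$ when $g$ is trivial. For large $y$ the function $\Phi_a$ approximates $E_a$, and $F_a$ describes its limiting distribution. Whatever $\Phi_a$ does on one interval of the real line, even at small or negative $y$, it repeats approximately with positive frequency. This principle goes back to Littlewood and was applied to races by Kaczorowski \cite{Kac93}. In place of linear independence we use

\begin{thm}\label{t:main}
Let $c\ne0$ be an integer vector and let $\alpha\ne1/2$ be real.
\begin{enumerate}[\upshape(a)]
\item For all but countably many $s$ we have $F_c(g;s)\ne0$ for almost all $g$.
\item For every non-degenerate interval, the set of $g$ for which $\Phi_c^g(\cdot\,;\alpha)$ vanishes almost everywhere on that interval has measure zero.
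\item Let $\eps>0$. For all $\tau>0$ outside a set of natural density zero, each strict ordering of the functions
\[
R_a(y)=\Phi_a(y;\alpha)+\eps\,\Re\bigl(e^{-i\tau y}\Phi_a(y;\alpha+i\tau)\bigr)
\]
holds on some open interval of real $y$.
\end{enumerate}
\end{thm}

Part (a) is a relative of Schlage-Puchta's remark that densities exist for all but countably many levels \cite[Remark 2.3]{Fiorilli}. Part (b) rests on the integrality of the multiplicities. It is an almost periodic counterpart of the theorems of Szeg\H o and P\'olya--Carlson on power series with integer coefficients, and it uses a determinant bound of the kind found in L\"uck's work \cite{Lueck}. In (c) the linear independence of the numbers $\log p$ takes over the role of that of the zeros. The second moment argument for Theorem \ref{t:wave} is modelled on Kaufman's proof of Marstrand's projection theorem \cite{Kaufman}, and the averaging in Theorem \ref{t:exponent} on Banach's indicatrix formula.

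\section{The explicit formula for $\Delta_a(x;s)$}

\begin{lemma}\label{l:conv}
Fix $s$. The terms with $\abs\gamma>U\ge2$ in \eqref{e:series} have norm $O(U^{-1/2}\log U)$ in $L^2([Y,Y+1])$, uniformly in $g$ and $Y$, and in $L^2(G)$, respectively. In particular, $g\mapsto\Phi^g_a(\cdot\,;s)$ is a continuous map $G\to L^2_{\mathrm{loc}}(\R)$.
\end{lemma}
\begin{proof}
Majorize the indicator of $[Y,Y+1]$ by a translate of a fixed non-negative integrable function whose Fourier transform is supported in $[-1,1]$. The square of the first norm is then
\[
\ll\sum_{\abs\gamma>U}\ \sum_{\abs{\gamma'-\gamma}\le1}\frac{\abs{m_a(\gamma)m_a(\gamma')}}{\gamma^2}\ll\frac{\log^2U}U .
\]
The square of the second norm is bounded by the diagonal part of this sum.
\end{proof}

The dependence on $s$ is given by the absolutely convergent series
\begin{equation}\label{e:difference}
\Phi^g_a(y;s)-\Phi^g_a(y;0)=-s\sum_\gamma\frac{m_a(\gamma)g(\gamma)e^{i\gamma y}}{\rho(\rho-s)},
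\end{equation}
which is continuous in $y$ and meromorphic in $s\in\C$. The same holds for $F_a$. Replacing $\gamma$ by $-\gamma$ gives
\begin{equation}\label{e:duality}
\Phi_a(-y;s)=-\Phi_{\bar a}(y;1-s)\qquad\text{and}\qquad\Phi_a(y;\bar s)=\overline{\Phi_a(y;s)}.
\end{equation}
The first identity exchanges Mertens' Theorem and the Prime Number Theorem.

\begin{lemma}\label{l:explicit}
With $x=e^y$ let
\[
W_a(y)=x^{-1/2}\Bigl(x+1+\frac{r(a)}2\sqrt x-\frac{\kappa_a(1)\,x}{2(x-1)}-\frac{\kappa_a(-1)\,x}{2(x+1)}\Bigr).
\]
Then, in the sense of distributions on $y>0$,
\begin{equation}\label{e:Z}
\sum_\gamma m_a(\gamma)e^{i\gamma y}=W_a(y)-\sum_n\frac{\kappa_a(n)\Lambda(n)}{\sqrt n}\,\delta_{\log n},
\end{equation}
and for non-integers $1<x<x'$ we have
\begin{equation}\label{e:increment}
\Bigl[e^{(1/2-s)v}\Phi_a(v;s)\Bigr]_{\log x}^{\log x'}=\sum_{x<n\le x'}\frac{\kappa_a(n)\Lambda(n)}{n^s}-\int_{\log x}^{\log x'}e^{(1/2-s)v}W_a(v)\,dv .
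\end{equation}
\end{lemma}
\begin{proof}
The explicit formulas for $\psi(x)$ and $\psi(x,\chi)$ \cite[Chapter 12]{MV} show that for non-integers $x>1$ the series $\Phi_a(y;0)$ converges when summed symmetrically, and that
\[
\sqrt x\,\Phi_a(y;0)=\sum_{n\le x}\kappa_a(n)\Lambda(n)-x-\log x-r(a)\sqrt x+\sum_\pm\frac{\kappa_a(\pm1)}2\log(x\mp1)+C_a
\]
with a constant $C_a$. Both assertions follow, since for every $s$
\[
\frac d{dy}\Bigl(e^{(1/2-s)y}\Phi_a(y;s)\Bigr)=-e^{(1/2-s)y}\sum_\gamma m_a(\gamma)e^{i\gamma y}.\qedhere
\]
\end{proof}

By \eqref{e:Z} and Dirichlet's theorem, $m_c$ does not vanish identically if $c\neq0$.

\begin{lemma}\label{l:approx}
As $y\to\infty$ we have, locally uniformly in $s$,
\[
E_a(y;s)=\Phi_a(y;s)+o(1),\qquad E_a(y;s)\ll y^2,\qquad \frac{\partial}{\partial s}E_a(y;s)\ll1.
\]
\end{lemma}
\begin{proof}
Let $\vartheta(y)=e^{-y/2}(\phi(q)\theta(e^y;q,a)-e^y)$, which is $O(y^2)$ on GRH. The prime squares contribute $(r(a)+o(1))\sqrt x$ to $\sum_{n\le x}\kappa_a(n)\Lambda(n)$, so $\vartheta(y)=\Phi_a(y;0)+o(1)$. By Lemma \ref{l:conv}, the integrals of $\abs\vartheta$ over unit intervals are bounded. For $\Re s<1/2$, partial summation gives
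\[
E_a(y;s)=\vartheta(y)+\int_0^{y-\log2}e^{(s-1/2)v}\Bigl(\frac{sy}{y-v}+\frac y{(y-v)^2}\Bigr)\vartheta(y-v)\,dv+o(1).
\]
The range $v>y/2$ is negligible, and for $v\le y/2$ the bracket is $s+O((1+v)/y)$. Hence the integral equals
\[
s\int_0^\infty e^{(s-1/2)v}\Phi_a(y-v;0)\,dv+o(1).
\]
Termwise integration and \eqref{e:difference} identify this with $\Phi_a(y;s)-\Phi_a(y;0)+o(1)$. For $\Re s>1/2$ the same argument applies to
\[
E_a(y;s)=\vartheta(y)-\int_0^\infty e^{(1/2-s)v}\Bigl(\frac{sy}{y+v}+\frac y{(y+v)^2}\Bigr)\vartheta(y+v)\,dv .
\]
In both cases $E_a(y;s)-\vartheta(y)$ is holomorphic in $s$ and bounded, locally uniformly. This gives the second bound, and Cauchy's formula gives the third.
\end{proof}

\section{Recurrence}
For every continuous function $H$ on $G$ we have
\begin{equation}\label{e:weyl}
\lim_{L\to\infty}\frac1L\int_Y^{Y+L}H(e_y)\,dy=\int_GH\,d\mu\qquad\text{uniformly in }Y.
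\end{equation}
This is clear for characters and follows in general by uniform approximation.

Let $R(y)$ be a vector in $\R^d$ whose components are real parts of finite linear combinations of functions $e^{-i\tau y}\Phi_a(y;s)$ with $\tau\in\Gamma$. Define $R^E(y)$, $R^g(y)$ and $R^F(g)$ by replacing these functions by $e^{-i\tau y}E_a(y;s)$, by $\overline{g(\tau)}e^{-i\tau y}\Phi_a^g(y;s)$ and by $\overline{g(\tau)}F_a(g;s)$, respectively.

\begin{lemma}\label{l:recurrence}
Let $\mathcal U\subsetneq\R^d$ be open and let $\mu_{\mathcal U}=\mu\{g:R^F(g)\in\mathcal U\}$. Then
\[
\liminf_{L\to\infty}\,\liminf_{Y\to\infty}\frac1L\meas\{y\in[Y,Y+L]:R^E(y)\in\mathcal U\}\ge\mu_{\mathcal U}.
\]
If $R(y)\in\mathcal U$ for a set of real $y$ of positive measure, then $\mu_{\mathcal U}>0$.
\end{lemma}
\begin{proof}
Let $H_k=\min(1,k\dist(\cdot\,,\R^d\setminus\mathcal U))$. If all series are truncated at height $U$, then $R^F$ becomes continuous and $R^g(y)=R^F(ge_y)$. By Lemma \ref{l:conv}, truncation changes the mean values of $H_k(R^g)$ and $H_k(R^F)$ by $O(kU^{-1/2}\log U)$. The first claim follows from \eqref{e:weyl} and Lemma \ref{l:approx} on letting $U\to\infty$ and then $k\to\infty$.

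For the second, choose a bounded interval $I$ with $\int_IH_1(R(y))\,dy>0$. The function $g\mapsto\int_IH_1(R^g(y))\,dy$ is continuous, non-negative, and positive at the identity. Its integral over $G$ is therefore positive, and it equals $\abs I\int_GH_1(R^F)\,d\mu\le\abs I\mu_{\mathcal U}$.
\end{proof}

\begin{lemma}\label{l:crossing}
Let $q=1$ and let $\alpha\ne1/2$ be real. There is a $y_0>\log2$, not the logarithm of a prime power, such that $e^{(1/2-\alpha)y}\Phi(y;\alpha)$ vanishes at $y_0$ and is continuous and strictly decreasing near $y_0$.
\end{lemma}
\begin{proof}
Here $W(y)=x^{-1/2}(x+\frac12\sqrt x-(x^2-1)^{-1})$, which is positive for $x\ge2$ and asymptotic to $-1/(2y)$ as $y\searrow0$. By \eqref{e:increment}, $\Phi(y;\alpha)\to-\infty$ as $y\searrow0$, and by \eqref{e:duality}, $\Phi(y;\alpha)\to+\infty$ as $y\nearrow0$. Lemmas \ref{l:approx} and \ref{l:recurrence} now give points of continuity $\log 2<y_1<y_2$ with $\Phi(y_1;\alpha)>0>\Phi(y_2;\alpha)$.

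By \eqref{e:increment}, on $[y_1,y_2]$ the function $e^{(1/2-\alpha)y}\Phi(y;\alpha)$ jumps upwards at the logarithms of prime powers, and is continuous and strictly decreasing in between. Let $y_0$ be the infimum of the $y>y_1$ at which it is negative. At $y_0$ the left limit is $\ge0$ and the right limit is $\le0$. So there is no jump at $y_0$, and the value is $0$.
\end{proof}

\section{A determinant inequality}
For a finitely supported function $Q$ on $\R$ we write $(Q*m)(u)=\sum_\lambda Q(\lambda)m(u-\lambda)$. The next lemma says that smoothed sums with integral coefficients are rarely very small, unless the coefficients satisfy a linear recurrence.

\begin{lemma}\label{l:det}
Let $\mathcal O\subset\C$ be the ring of integers of a cyclotomic field of degree $D$. Let $m:\Gamma\to\mathcal O$ have finite support, extend it by zero to $\R$, and let $A\ge1$ satisfy $\sum_\gamma\abs{m(\gamma)^\sigma}\le A$ for all automorphisms $\sigma$. Let $w:\R\to[0,1]$ be continuous and supported in $[0,L]$, with $I_w:=\int w^2\ge L/2$. Let $J$ be a compact interval and put
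\[
S(g)=\frac1{I_w}\int_J\Bigl|\sum_\gamma m(\gamma)g(\gamma)w(u-\gamma)\Bigr|^2du .
\]
Suppose that no non-zero finitely supported $Q:[0,L]\to\C$ satisfies $Q*m=0$ on $J$. Then for $0<\beta<1$
\[
\mu\{g:S(g)\le\beta\}\,\log(A^2/\beta)\le4D\log A .
\]
\end{lemma}
\begin{proof}
Let $B$ be a large cube in the free abelian group generated by the support of $m$. For real $t$ let $B_t=B\cap[t,t+L]$, and define $T_t:\C^{B_t}\to\ell^2(\Gamma)$ by
\[
(T_tv)(\nu)=1_J(\nu-t)\sum_{\lambda\in B_t}m(\nu-\lambda)v(\lambda).
\]
By hypothesis $T_t$ is injective. Thus $H=T_t^*T_t$ is positive definite and has entries in $\mathcal O$. Every $\sigma$ commutes with complex conjugation, so Young's inequality gives $\|H^\sigma\|\le A^2$. The norm of $\det H$ is a non-zero integer, whence $\det H\ge A^{-2(D-1)\abs{B_t}}$. The matrix $P=\log(A^2H^{-1})$ therefore satisfies
\[
P\ge0,\qquad\tr P\le2D\abs{B_t}\log A,\qquad P\ge\log(A^2/\beta)+1-H/\beta,
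\]
the last because $\log u\le u-1$.

Put $v_g(\lambda)=\overline{g(\lambda)}\,w(\lambda-t)$. Orthogonality gives
\[
\int_G\langle Pv_g,v_g\rangle\,d\mu=\sum_\lambda w(\lambda-t)^2P_{\lambda\lambda}\le\tr P .
\]
Restricting to $\mathcal G=\{g:S(g)\le\beta\}$ we obtain
\begin{equation}\label{e:det-main}
\int_{\mathcal G}\Bigl(\bigl(\log(A^2/\beta)+1\bigr)\|v_g\|^2-\frac{\|T_tv_g\|^2}\beta\Bigr)d\mu\le2D\abs{B_t}\log A .
\end{equation}
We integrate over $t\in\R$. Here $\int\abs{B_t}\,dt=L\abs B$ and $\int\|v_g\|^2dt=I_w\abs B$, while
\[
\int\|T_tv_g\|^2dt=\sum_\nu\int_J\Bigl|\sum_{\gamma:\ \nu-\gamma\in B}m(\gamma)g(\gamma)w(u-\gamma)\Bigr|^2du .
\]
At most $\abs B$ values of $\nu$ have $\nu-\gamma\in B$ for all $\gamma$ in the support of $m$, and each contributes $I_wS(g)$. As the cube grows, only $o(\abs B)$ other values of $\nu$ contribute, each at most $A^2\abs J$. So \eqref{e:det-main} yields $\mu(\mathcal G)I_w\log(A^2/\beta)\le2DL\log A+o(1)$.
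\end{proof}

\section{Proof of Theorem \ref{t:main}}

\subsection{Part (a)}
Fix a measurable, everywhere finite version of $F_c(g;0)$, and define $F_c(g;s)$ from it as in \eqref{e:difference}. For every $g$ this is a meromorphic function of $s$ with at least one pole, because $m_c\not\equiv0$. It therefore has only finitely many zeros in any compact set $K$.

Suppose that the sets $\{g:F_c(g;s_j)=0\}$ had measure at least $\delta>0$ for infinitely many distinct $s_j\in K$. Then a set of $g$ of measure at least $\delta$ would lie in infinitely many of them, which is impossible. Taking countably many $K$ and $\delta$ proves the claim.

\subsection{Part (b)}
By the invariance of $\mu$ we may take the interval to be $(-h,h)$. Suppose that the set $\mathcal G$ in question has measure $\delta>0$. Let $m=2m_c$, which takes values in $\Z[e^{2\pi i/\phi(q)}]$. For $g\in\mathcal G$, applying $\frac d{dy}+\frac12-\alpha$ shows that the distribution $\sum m(\gamma)g(\gamma)e^{i\gamma y}$ vanishes on $(-h,h)$. Hence
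\begin{equation}\label{e:gap}
\sum_\gamma m(\gamma)g(\gamma)f(u-\gamma)=0
\end{equation}
for all $u$ and all Schwartz functions $f$ with $\hat f$ supported in $(-h,h)$.

Fix a smooth $w_0:\R\to[0,1]$ supported in $[0,1]$ with $\int w_0^2\ge1/2$, and let $w(u)=w_0(u/L)$. Define $\hat f$ as the product of $\hat w$ and a fixed smooth function which is supported in $(-h,h)$ and equals $1$ near $0$. For every $k$, both $\hat w-\hat f$ and its second derivative have $L^1$-norm $O_k(L^{-k})$, so $(w-f)(u)\ll_kL^{-k}(1+u^2)^{-1}$. With \eqref{e:gap} this gives
\[
\sum_\gamma m(\gamma)g(\gamma)w(u-\gamma)\ll_kL^{-k}\log L\qquad(g\in\mathcal G,\ \abs u\le10L).
\]
Apply Lemma \ref{l:det} to the restriction of $m$ to $[-11L,11L]$, with $J=[-10L,10L]$, $A=L^2$ and $\beta=L^{-k}$. For large $L$ its conclusion would give $\delta(k+4)\le8D$, which is false if we fix $k\ge8D/\delta$. So for every $L\ge L_0$ there is a non-zero finitely supported $Q_L$ on $[0,L]$ with
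\[
Q_L*m=0\quad\text{on }[-10L,10L].
\]

We claim that $m'=Q_{L_0}*m$ vanishes everywhere. Its support is locally finite. If it is not empty, let $u_0$ be a point of least absolute value in it, and take $L=\abs{u_0}/2>L_0$. Then $Q_L*m'=Q_{L_0}*(Q_L*m)$ vanishes on $[-9L,9L]$. Let $\lambda_0$ be the smallest point of the support of $Q_L$ if $u_0>0$, and the largest if $u_0<0$. For every other $\lambda$ in this support, $\abs{u_0+\lambda_0-\lambda}<\abs{u_0}$. Therefore
\[
(Q_L*m')(u_0+\lambda_0)=Q_L(\lambda_0)\,m'(u_0)\ne0 .
\]
Since $\abs{u_0+\lambda_0}\le3L$, this is a contradiction, and the claim follows.

Thus the non-zero exponential polynomial $\sum Q_{L_0}(\lambda)e^{i\lambda y}$ annihilates the distribution $\sum m(\gamma)e^{i\gamma y}$. By \eqref{e:Z} it vanishes at $\log p$ for all primes $p$ in a class $a$ with $c(a)\ne0$. But by Jensen's formula it has only $O(Y)$ zeros in $[0,Y]$. This contradicts the prime number theorem for progressions.

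\subsection{Part (c)}
By \eqref{e:duality}, replacing $y$ by $-y$ turns $R_a$ into the function $-R_{\bar a}$ belonging to $1-\alpha$. So we may assume $\alpha>1/2$. By Lemma \ref{l:conv} there are a constant $K$ and non-integers $x_j>q+1$ with $x_{j+1}>x_j^2$ such that $\abs{\Phi_a(\log x_j;\alpha)}\le K$ for all $a$ and $j$.

Fix $j$ for the moment and let $T\to\infty$. Let $s=\alpha+i\tau$ with $T\le\tau\le2T$, and take a non-integer $x'\asymp\sqrt T$. From $\Phi_a(y;0)\ll y^2$ and \eqref{e:difference} we get $\Phi_a(\log x';s)\ll\log^2T$. One partial integration shows that the integral in \eqref{e:increment}, taken from $\log x_j$ to $\log x'$, is $O(\sqrt{x'}/T)$. Hence
\[
x_j^{-i\tau}\Phi_a(\log x_j;s)=-x_j^{\alpha-1/2}\sum_{x_j<n\le x'}\frac{\kappa_a(n)\Lambda(n)}{n^s}+o(1).
\]
Write the real part of this as $Y_{a,j}(\tau)+Y'_{a,j}(\tau)$, where
\[
Y_{a,j}(\tau)=-\phi(q)\,x_j^{\alpha-1/2}\sum_{\substack{x_j<p\le x_j^2\\p\equiv a\,(q)}}\frac{\log p}{p^\alpha}\cos(\tau\log p).
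\]
The remainder comes from primes above $x_j^2$ and from higher prime powers. Since $x'\le T$, the mean value theorem for Dirichlet polynomials gives
\begin{equation}\label{e:remainder}
\limsup_{T\to\infty}\frac1T\int_T^{2T}Y'_{a,j}(\tau)^2\,d\tau\ll\eta_j:=\bigl(x_j^{1-2\alpha}+x_j^{-1/2}\bigr)\log^2x_j .
\end{equation}

By the Kronecker--Weyl theorem, any finite family of the $Y_{a,j}$ converges in distribution to the family obtained by replacing the $\tau\log p$ by independent uniform angles. The limiting variables are independent, because they involve disjoint sets of primes. As $j\to\infty$, their variances are asymptotic to $\phi(q)\log x_j/(4\alpha-2)$ for every $a$, and their summands tend to zero uniformly.

Fix an ordering of the classes. Let $\Omega_j$ be the event that the $Y_{a,j}$ are in this order, with all gaps larger than $(\log x_j)^{1/4}$. By the central limit theorem its limiting probability tends to $1/\phi(q)!$ as $j\to\infty$. If $j$ is large, $\Omega_j$ holds and all $|Y'_{a,j}|\le1$, then the $R_a(\log x_j)$ are in the required order. By continuity, so are the $R_a(y)$ for $y$ near $\log x_j$.

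Using the indices $J<j\le J+n$, together with \eqref{e:remainder} and Chebyshev's inequality, we find that the upper limit of the proportion of $\tau\in[T,2T]$ for which the ordering is missed is at most
\[
\Bigl(1-\frac1{2\,\phi(q)!}\Bigr)^n+O\Bigl(\sum_{J<j\le J+n}\eta_j\Bigr)
\]
for large $J$. Let $J\to\infty$ and then $n\to\infty$.\qed

\section{Counting sign changes}
In this section $q=1$ and $y_n=\log(n+1/2)$. The function $E(\log x;\alpha)$ jumps by $p^{-1/2}\log p$ at each prime $p$. Between consecutive integers Lemma \ref{l:approx} gives
\begin{equation}\label{e:slope}
\frac d{dx}E(\log x;\alpha)=-x^{-1/2}+O(x^{-1}\log^2x),
\end{equation}
locally uniformly in $\alpha$.

\subsection{Proof of Theorem \ref{t:wave}}
We may restrict $(\tau,\omega)$ to $[T,2T]\times[0,2\pi]$ with $T>0$ fixed, and we give this set the uniform probability measure $\mathbb P$. The function $f$ has the same sign as
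\[
f_0(x)=E(\log x;\alpha)-b\cos(\tau\log x+\omega),
\]
which also satisfies \eqref{e:slope}. So for $n\ge n_0$ it changes sign in $(n,n+1)$ as soon as $\abs{f_0(n+1/2)}\le1/(3\sqrt n)$.

Let $\mathcal N$ be the set of $n\ge n_0$ with $\abs{E(y_n;\alpha)}\le b$. Lemma \ref{l:crossing}, Lemma \ref{l:recurrence} with $\mathcal U=(-b/2,b/2)$, and \eqref{e:slope} give a constant $C$ such that
\begin{equation}\label{e:dense}
\#\bigl(\mathcal N\cap[X,CX]\bigr)\gg X
\end{equation}
for all large $X$. For $n\in\mathcal N$ let $\mathcal A_n$ be the event
\[
\dist\Bigl(\tau y_n+\omega-\arccos\frac{E(y_n;\alpha)}b,\ 2\pi\Z\Bigr)\le\frac1{3b\sqrt n}.
\]
It forces a sign change in $(n,n+1)$, and for large $n_0$ it has probability $P_n=1/(3\pi b\sqrt n)$. For $n'<n$, the average over $\omega$ of the indicator of $\mathcal A_n\cap\mathcal A_{n'}$ is a non-negative $2\pi$-periodic function of $\tau(y_n-y_{n'})$ with mean $P_nP_{n'}$. Averaging over $\tau$ gives
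\[
\mathbb P(\mathcal A_n\cap\mathcal A_{n'})\le P_nP_{n'}\Bigl(1+\frac{2\pi}{T(y_n-y_{n'})}\Bigr).
\]

Consider
\[
N(X)=\sum_{n\in\mathcal N,\ n\le X}\frac{1_{\mathcal A_n}}{\sqrt n\log n},\qquad\text{with mean}\qquad\overline N(X)=\frac1{3\pi b}\sum_{n\in\mathcal N,\ n\le X}\frac1{n\log n}.
\]
The variance of $N(X)$ is
\[
\ll\sum_{n\in\mathcal N,\ n\le X}\frac1{n\log n}\Bigl(1+\sum_{2\le n'<n}\frac1{(y_n-y_{n'})\,n'\log n'}\Bigr).
\]
The inner sum is bounded. Indeed, its terms are $O(1/((n-n')\log n))$ for $n'\ge n/2$. For $n'<n/2$ we have $(y_n-y_{n'})\log n'\gg\log n$, so they are $O(1/(n'\log n))$. The variance is thus $O(\overline N(X))$.

Let $X_k$ be the least integer with $\overline N(X_k)\ge k^2$. By Chebyshev's inequality and the Borel--Cantelli lemma, $N(X_k)\sim\overline N(X_k)$ almost surely, and by monotonicity $N(X)\sim\overline N(X)$.

Fix $(\tau,\omega)$ with this property. By \eqref{e:dense}, $\overline N(X)\asymp\log\log X$. If $V(f,X)=o(\sqrt X)$, partial summation would give $N(X)=o(\log\log X)$. This proves the first claim. Next let $0<\eps<1$ and $\log X'=(\log X)^{1-\eps/2}$. By \eqref{e:dense}, $\overline N(X-1)-\overline N(X')\gg\eps\log\log X$, so $N(X-1)-N(X')\ge1$ for large $X$. At least $\sqrt{X'}$ of the events $\mathcal A_n$ with $n\le X-1$ must then occur, which proves the second claim.

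For the upper bound let $b$ also be uniformly distributed, in an interval $[B,2B]$. Then $be^{i\omega}$ has a bounded, compactly supported density in the plane, so $b\cos(\tau y_n+\omega)$ has a density bounded independently of $n$. For large $n$ the function $f_0$ is monotonic on $[n,n+1)$. Hence $V(f,X)$ is at most $O(1)$ plus four times the number of $n\le X$ for which $f_0$ is not of one strict sign on $[n,n+1]$. Such an $n$ satisfies $f_0(n+1/2)\ll(1+\Lambda(n+1))/\sqrt n$. The mean of $V(f,X)$ is therefore
\[
\ll\sum_{n\le X}\frac{1+\Lambda(n+1)}{\sqrt n}\ll\sqrt X .
\]
Markov's inequality and the Borel--Cantelli lemma along $X=2^k$ finish the proof.\qed

\subsection{Proof of Theorem \ref{t:exponent}}
Take $\alpha_0\in I$ and the corresponding point $y_0$ from Lemma \ref{l:crossing}. By \eqref{e:difference}, $\Phi(y_0;s)$ is a meromorphic function of $s$ with poles, so $\Phi(y_0;\alpha_1)\ne0$ for some $\alpha_1\in I$. Then $\Phi(y;\alpha_0)\Phi(y;\alpha_1)<0$ on an interval on one side of $y_0$.

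Apply Lemma \ref{l:recurrence} to $\mathcal U=\{(u,v):uv<0,\ \abs u>\eta,\ \abs v>\eta\}$ with $\eta$ small. Together with \eqref{e:slope} it shows that, for some $C$ and all large $X$, there are $\gg X$ integers $n\in[X/C,X-1]$ for which $E(y_n;\alpha_0)$ and $E(y_n;\alpha_1)$ have opposite signs.

For each such $n$ the function $\alpha\mapsto E(y_n;\alpha)$ has a zero in $I$, and by Lemma \ref{l:approx} its derivative is bounded. Thus $\abs{E(y_n;\alpha)}\le1/(3\sqrt n)$ on a subset of $I$ of measure $\gg n^{-1/2}$. For these $\alpha$, \eqref{e:slope} gives a sign change of $\Delta(\cdot\,;\alpha)$ in $(n,n+1)$. Summing over $n$ proves the first claim.

For fixed $X$, the number $V(\Delta(\cdot\,;\alpha),X)$ is lower semicontinuous in $\alpha\ne1/2$. So for each $k\geq 16$ the set of $\alpha$ for which it exceeds $\sqrt X/\log\log X$ for some $X\ge k$ is open. By the first claim this set is dense, and Baire's theorem applies.\qed

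\section{Densities}

\subsection{Proof of Theorem \ref{t:race}}
Suppose that finitely many disjoint open sets $\mathcal U$ satisfy $\sum\mu_{\mathcal U}=1$. By Lemma \ref{l:recurrence}, each set $\{x:R^E(\log x)\in\mathcal U\}$ has lower logarithmic density at least $\mu_{\mathcal U}$, and hence logarithmic density exactly $\mu_{\mathcal U}$. Part (a) now follows from Theorem \ref{t:main}(a), applied to the $F_a$ and their differences.

For (b), let $\Gamma_0$ be the group generated by the ordinates and take $\Gamma=\Gamma_0+\Z\tau$. Discard the $\tau$ in the rational span of $\Gamma_0$, and those for which $\alpha+i\tau$ is exceptional in Theorem \ref{t:main}(a) for some difference $F_c=F_a-F_{a'}$. These are countably many. For the remaining $\tau$, the value $g(\tau)$ is uniformly distributed on the unit circle and independent of the restriction of $g$ to $\Gamma_0$. Almost surely $F_c(g;\alpha+i\tau)\ne0$, and then
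\[
F_c(g;\alpha)+\eps\,\Re\bigl(\overline{g(\tau)}F_c(g;\alpha+i\tau)\bigr)
\]
vanishes for at most two values of $g(\tau)$. So the strict orderings have total measure $1$, and the race is weakly inclusive. Outside a further set of $\tau$ of density zero, all the densities are positive by Theorem \ref{t:main}(c) and Lemma \ref{l:recurrence}.\qed

\subsection{Proof of Theorem \ref{t:classical}}
We have $\mathcal E(e^y)=E_c(y;\alpha)$. Put $\ell=\log(1+h)$ and let $H(g)$ be the norm of $\Phi_c^g(\cdot\,;\alpha)$ in $L^2([0,\ell])$. It is continuous by Lemma \ref{l:conv} and almost everywhere positive by Theorem \ref{t:main}(b). So the closed set $\{H\le2\eta\sqrt\ell\}$ has measure at most $\delta$ if $\eta$ is small. By Lemma \ref{l:approx} it contains $e_{\log X}$ for every large $X$ in the set described in (a). Now \eqref{e:weyl} proves (a).

For (b) we first show that $\Phi_c(y;\alpha)\ne0$ for almost all $y$ beyond some $y_1$. By \eqref{e:increment},
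\[
e^{(1/2-\alpha)y}\Phi_c(y;\alpha)=S(e^y)+A(y),\qquad S(x)=\sum_{n\le x}\kappa_c(n)\Lambda(n)n^{-\alpha},
\]
with $A$ real analytic on $(0,\infty)$. If $A$ is not constant, there are only countably many zeros. If it is constant, it suffices to show that for each $x_1$ we have $S(x)\ne S(x_1)$ for all large $x$. For large $x$ there is a prime $p\in(\max(x_1,\sqrt x),x]$ in a class $a$ with $c(a)\ne0$. The difference $S(x)-S(x_1)$ is a rational linear combination of logarithms of primes in which $\log p$ has a non-zero coefficient, so it is not zero.

Choose $L$ with $e^{-L}\le\delta/2$, and then $\eta$ so small that $\abs{\Phi_c(y;\alpha)}\le2\eta$ holds only on a subset of $[y_1,y_1+L]$ of measure at most $\delta/2$. By \eqref{e:weyl} there are $Y_k\to\infty$ such that $e_{Y_k}$ tends to the identity of $G$. By Lemmas \ref{l:conv} and \ref{l:approx}, $E_c(Y_k+\cdot\,;\alpha)\to\Phi_c(\cdot\,;\alpha)$ in $L^2([y_1,y_1+L])$. For $X=\exp(Y_k+y_1+L)$ we conclude that
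\[
\frac1X\meas\{x\le X:\abs{\mathcal E(x)}\le\eta\}\le e^{-L}+\meas\{y\in[y_1,y_1+L]:\abs{E_c(Y_k+y;\alpha)}\le\eta\},
\]
and the right hand side is at most $\delta+o(1)$.\qed

\begin{thebibliography}{HKMN24}

\bibitem[Alp26]{Alpoge} L. Alp\"oge, note announcing proofs of the Riemann hypothesis and of GRH for Dirichlet $L$-functions, 20 November 2026, \texttt{https://alpo.ge/remark.pdf}.

\bibitem[B\"ut15]{Buethe} J. B\"uthe, \emph{On the first sign change in Mertens' theorem}, Acta Arith. \textbf{171} (2015).

\bibitem[Dev19]{Devin} L. Devin, \emph{Limiting properties of the distribution of primes in an arbitrarily large number of residue classes}, arXiv:1909.03975.

\bibitem[Fio12]{Fiorilli} D. Fiorilli, \emph{Highly biased prime number races}, arXiv:1210.6946.

\bibitem[GKPR24]{GKPR} M. Grze\'skowiak, J. Kaczorowski, \L. Pa\'nkowski and M. Radziejewski, \emph{On the sign changes of $\psi(x)-x$}, arXiv:2408.10399.

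\bibitem[HKMN24]{HKMN} A. Hamieh, H. Kadiri, G. Martin and N. Ng, \emph{Comparative prime number theory problem list}, arXiv:2407.03530.

\bibitem[Kac85]{Kac85} J. Kaczorowski, \emph{On sign-changes in the remainder-term of the prime-number formula, II}, Acta Arith. \textbf{45} (1985).

\bibitem[Kac93]{Kac93} J. Kaczorowski, \emph{A contribution to the Shanks--R\'enyi race problem}, Quart. J. Math. Oxford \textbf{44} (1993).

\bibitem[Kau68]{Kaufman} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968).

\bibitem[L\"uc94]{Lueck} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994).

\bibitem[MN17]{MN} G. Martin and N. Ng, \emph{Inclusive prime number races}, arXiv:1710.00088.

\bibitem[MV07]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

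\bibitem[Rob83]{Robin} G. Robin, \emph{Sur l'ordre maximum de la fonction somme des diviseurs}, S\'eminaire de th\'eorie des nombres, Paris 1981--82, Progr. Math. \textbf{38}, Birkh\"auser, 1983.

\bibitem[RS94]{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994).

\end{thebibliography}
\end{document}
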